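# Fluctuations and Stability of the Supergravity Duals of Noncommutative Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study all bosonic fluctuations of the supergravity duals of noncommutative Dp brane theories, for $2\le p\le6$ and a spatial $B$ field of any rank. At zero temperature the 128 polarizations obey a single Schrödinger equation, which determines the momenta at which D6 branes can radiate. At nonzero temperature, fluctuations with momentum along the noncommutative directions are equivalent to those of an asymptotically flat black Dp brane with $B=0$. We use this equivalence to find the sound and shear dispersion relations. We also prove that the homogeneous thermal state has normalizable growing modes when $(au_T)^{7-p}>5-p$, where $a$ is the largest noncommutativity length and $u_T$ is the horizon radius. Their wavelengths and growth rates are finite in the decoupling limit, contrary to an earlier conjecture. The instability extends to M5 and NS5 branes.

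## 1 Introduction

Large $N$ noncommutative super Yang–Mills theories are dual to decoupled Dp brane backgrounds with a $B$ field [1,2,3]. Alishahiha, Oz and Sheikh-Jabbari [1] drew their phase diagrams for every rank of $B$ and gave evidence that D6 branes may decouple from gravity. They noted, following [3], that the thermodynamic functions are those of the $B=0$ theory. They left open whether the negative specific heat of the D6 system signals a true instability.

Decoupling and stability are both questions about fluctuations. When the momentum has a noncommutative component, only special polarizations have been analysed. Certain scalar modes of the extremal D3 background obey the wave equation of the full D3 geometry [3,4]. Gravitons polarized along D6 branes were studied in [5], where their absorption was taken as evidence against decoupling. The hydrodynamic analysis of [6] is restricted to commutative momenta, since otherwise all the fields mix.

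Gubser [7] and Friess and Gubser [8] found a thermodynamic instability of the Dp–D$(p-2)$ bound states. Gubser conjectured that its wavelength diverges in the decoupling limit, so that the field theory escapes it. Closest to our method are Ross and Wiseman [9], who related the static threshold mode of D2–D0 to that of D2, and Harmark, Niarchos and Obers [10], who obtained growing modes of smeared branes from neutral ones. Our aim is to treat all fields, partial waves, frequencies and ranks at once.

In section 2 we reduce the extremal problem to one equation, (5). We then derive our main result, the equivalence (7)–(8) at nonzero temperature, and obtain from it the dispersion relations (15).

In section 3 we determine all static and purely growing modes of the sound channel, with the result (16). We compute the critical wavelength near threshold and add the resulting boundary to the phase diagrams. Section 4 treats fivebranes, and section 5 discusses what remains open.

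## 2 Fluctuations of Dp branes in a constant $B$ field

### 2.1 The background and its T-dual

Set $l_s=1$ and $n=7-p$. Let $b$ be a real antisymmetric $p\times p$ matrix with skew eigenvalues $b_i$. The backgrounds of [1] can be written as

$$
\begin{aligned}
ds^2&=-H^{-1/2}f\,dt^2+g_{ij}dx^idx^j+H^{1/2}\Big(\frac{du^2}{f}+u^2d\Omega_{n+1}^2\Big),\\
g+B&=(H^{1/2}-b)^{-1},\qquad e^{2\phi}\propto H^{(3-p)/2}\prod_i(1+b_i^2/H)^{-1},\\
H&=(R/u)^n,\qquad f=1-(u_T/u)^n .
\end{aligned}\tag{1}
$$

Including the RR fields, this is the T-dual of smeared D0 branes in a constant $B$ field [11,3]. The temperature is $T=n\rho/4\pi u_T$, with $\rho=(u_T/R)^{n/2}$.

Consider any bosonic fluctuation proportional to $e^{-i\omega t+i\vec k\cdot\vec x}$. Define

$$
w=|b\vec k|,\qquad \epsilon=\frac{\rho^2w^2}{k^2}=\sum_i(a_iu_T)^n\frac{k_{(i)}^2}{k^2},\qquad a_i^n=\frac{b_i^2}{R^n},\tag{2}
$$

where $k_{(i)}$ is the projection of $\vec k$ on the $i$-th noncommutative plane.

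Choose $x$ along $\vec k$ and call the other $p-1$ spatial coordinates $y^a$. The perturbed solution is independent of $y^a$. T-duality along these directions is therefore an invertible redefinition of its fields. Buscher's rules turn (1) into smeared D1 branes,

$$
ds^2=H^{-1/2}(-f\,dt^2+dX^2)+H^{1/2}\Big(d\vec y^{\,2}+\frac{du^2}{f}+u^2d\Omega_{n+1}^2\Big),\qquad e^{2\phi}\propto H,\tag{3}
$$

with $X=x-b_{ax}y^a$ and a constant $B$ field that we gauge away. If $z$ is the coordinate along the vector $b_{ax}$, the phase becomes

$$
e^{-i\omega t+ikX+iwz}.\tag{4}
$$

Thus, whatever its rank, $b$ enters the fluctuation problem only through the number $w$.

### 2.2 Extremal Dp branes

Let $u_T=0$ and $M^2=\omega^2-k^2\neq0$. We show that the linearized solutions, modulo gauge transformations, correspond one to one with sets of 128 functions $\psi$ on $\mathbb R^{9-p}\setminus\{0\}$, each obeying

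$$
\big[\nabla^2+(\omega^2-k^2)H-|b\vec k|^2\big]\psi=0.\tag{5}
$$

The background (3) is now boost invariant in $(t,X)$. A boost, complex if necessary, brings $(\omega,k)$ to $(M,0)$. We can then T-dualize along $X$ and lift to eleven dimensions. This gives the vacuum wave

$$
ds^2=2\,dt\,dx_{11}+H\,dx_{11}^2+dx^Idx^I,\qquad I=1,\dots,9,
$$

with fluctuations $h_{AB}$ and $C_{ABC}$ proportional to $e^{-iMt+iwz}$.

We use the light-cone gauge familiar from plane waves [12]. The vector $\partial_t$ is covariantly constant and $M\ne0$, so the conditions $h_{tA}=C_{tAB}=0$ can be imposed and fix the gauge. The field equations with a $t$ index give

$$
h_{II}=0,\qquad \nabla^Ah_{AB}=0,\qquad\nabla^AC_{ABC}=0 .
$$

The last two determine all components with an index $11$ in terms of $h_{IJ}$ and $C_{IJK}$.

In the equations for these $44+84$ transverse components, every connection or curvature term contains a contraction of the fluctuation with $\partial_t$, and so vanishes. Each component therefore obeys the scalar wave equation, which is (5). The equations with an index $11$ follow from the Bianchi identities, again because $M\neq0$.

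**D6 branes**

For $w=0$ and $M^2>0$, the solutions behave as $u^{-3/4}e^{\pm2iM\sqrt{Ru}}$ at large $u$. Every polarization can then carry flux to infinity.

For $w\ne0$ they behave as $e^{\pm wu}$ times a power, and no polarization can radiate. If we also require $\psi$ to be bounded at the origin, (5) is the Coulomb problem, with levels

$$
\omega^2=k^2+\frac{2j\,|b\vec k|}{R},\qquad j=1,2,\dots\tag{6}
$$

Radiation is thus possible precisely for momenta in the kernel of $b$. For rank six this leaves only $\vec k=0$. The scattering states of [5] require $\omega\ge w/l_s^2$, so only those with $w=0$ survive the decoupling limit.

### 2.3 Non-extremal Dp branes

Let $u_T>0$ and $w\neq0$. We measure $u$ in units of $u_T$, so that $f=1-u^{-n}$, and define

$$
\hat\omega=\frac{n\omega}{4\pi T},\qquad \hat k=\frac{nk}{4\pi T}.
$$

In these units $w^2=\epsilon\hat k^2$. We will compare (1) with the asymptotically flat black Dp brane without a $B$ field,

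$$
ds^2=H_\alpha^{-1/2}(-f\,d\bar t^2+d\bar x_i^2)+H_\alpha^{1/2}\Big(\frac{du^2}f+u^2d\Omega_{n+1}^2\Big),\qquad H_\alpha=1+\frac{\sinh^2\alpha}{u^n}.\tag{7}
$$

*The bosonic fluctuations of (1) with frequency $\omega$ and momentum $\vec k$ correspond one to one with those of (7) with frequency $\bar\omega$ and worldvolume momentum $\bar k$, where*

$$
\begin{gathered}
\tanh\alpha=\frac{\hat k}{K},\qquad \bar\omega=\frac{\hat\omega}{\cosh\alpha},\qquad \bar k=\frac K{\cosh\alpha},\\
K=\tfrac12(\ell_++\ell_-),\qquad \ell_\pm=\sqrt{(\hat k\pm\hat\omega)^2+w^2}.
\end{gathered}\tag{8}
$$

*The correspondence preserves gauge equivalence, the $SO(9-p)$ representation, regularity on the future horizon and exponential decay at large $u$. It holds for every complex $\omega$ with $\ell_\pm\ne0$. The parameter $\alpha$ is real when $\omega$ is real or imaginary.*

Write $\nu=\tanh\alpha$. Since $\ell_+^2-\ell_-^2=4\hat k\hat\omega$, we have $\ell_\pm=K\pm\nu\hat\omega$. Hence

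$$
K^2+\nu^2\hat\omega^2=\hat k^2+\hat\omega^2+w^2,\qquad\text{or equivalently}\qquad \bar k^2-\bar\omega^2=w^2.\tag{9}
$$

Take $\omega$ real at first, so that $0<\nu<1$.

**The string frame family**

Consider the smeared black fundamental strings

$$
\begin{aligned}
ds^2&=\frac{-f\,d\tau^2+d\sigma^2}{\Delta}+d\vec y^{\,2}+\frac{du^2}f+u^2d\Omega^2_{n+1},\\
B&=\frac{\nu f}{\Delta}\,d\tau\wedge d\sigma,\qquad e^{-2\phi}\propto\Delta,\qquad \Delta=1-\nu^2f .
\end{aligned}\tag{10}
$$

Call this background $F_\nu$. The S-dual of (3) is $F_1$, with $(\tau,\sigma)=\rho\,(t,X)$. On it the fluctuation has momentum $P=(-\hat\omega,\hat k,w)$ along $(\tau,\sigma,z)$.

The same dualities take (7) to $F_\nu$, with $(\tau,\sigma)=(\bar t,\bar x)/\cosh\alpha$, and give the momentum $P'=(-\hat\omega,K,0)$. It remains to map $(F_1,P)$ to $(F_\nu,P')$.

**The duality transformation**

We use the following result [13]. The bosonic type II equations can be written in terms of the generalized metric $\mathcal H$, the density $e^{-2\phi}\sqrt{-g}$ and an RR spinor. In this form the equations and their gauge symmetries are covariant under constant $Spin^+(10,10)$ transformations, which act also on the doubled coordinates. For fields independent of the dual coordinates they reduce to ordinary supergravity.

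A plane wave is labelled by a doubled momentum $(P,\tilde P)$, and it is an ordinary wave when $\tilde P=0$. We therefore need an element of the identity component of $O(3,3)$ that takes $F_1$ to $F_\nu$ and $(P,0)$ to $(P',0)$.

Let $G$ be the metric of the neutral brane $F_0$. Inverting the $(\tau,\sigma)$ block of (10) gives

$$
(g+B)^{-1}=G^{-1}+\beta_\nu,\qquad \beta_\nu^{\tau\sigma}=-\beta_\nu^{\sigma\tau}=\nu .
$$

As a quadratic form, the generalized metric is then

$$
\mathcal H_\nu(P,\tilde P)=P\,G^{-1}P+(\tilde P-\beta_\nu P)\,G\,(\tilde P-\beta_\nu P).\tag{11}
$$

Thus $F_\nu$ is the image of $F_0$ under $e^{\beta_\nu}:(P,\tilde P)\mapsto(P,\tilde P+\beta_\nu P)$, a version of the charging transformation of [14]. The density $e^{-2\phi}\sqrt{-g}$ does not depend on $\nu$.

Pulling both waves back to $F_0$ gives

$$
\begin{aligned}
e^{-\beta_1}(P,0)&=\big((-\hat\omega,\hat k,w),\ -(\hat k,\hat\omega,0)\big),\\
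e^{-\beta_\nu}(P',0)&=\big((-\hat\omega,K,0),\ -(\nu K,\nu\hat\omega,0)\big).
\end{aligned}\tag{12}
$$

The $\tau$ components agree, because $\nu K=\hat k$. In the $(\sigma,z)$ plane, the combinations $P\mp\tilde P$ are $(\hat k\pm\hat\omega,w)$ in the first line and $(K\pm\nu\hat\omega,0)$ in the second. In both lines their lengths are $\ell_\pm$.

Hence some $\mathcal R\in SO(2)\times SO(2)$, rotating the two combinations independently, takes the first line to the second. Since the $(\sigma,z)$ plane is a flat factor of $F_0$, the rotation $\mathcal R$ leaves $F_0$ invariant. The required transformation is

$$
O=e^{\beta_\nu}\,\mathcal R\,e^{-\beta_1}.\tag{13}
$$

It is invertible and acts trivially on $u$ and on the sphere.

**Boundary conditions**

In terms of $v=\tau+\int du/f$, the $(\tau,\sigma,u)$ part of (10) is

$$
ds^2=\Delta^{-1}(-f\,dv^2+2\,dv\,du-\nu^2du^2+d\sigma^2),\qquad B=\nu\Delta^{-1}(f\,dv-du)\wedge d\sigma .
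$$

This is smooth and nondegenerate on the future horizon for every $\nu$, and $O$ has the same constant form in these coordinates. The T-dualities act along spacelike directions of finite norm. Each step therefore preserves smoothness on the horizon.

At large $u$, the coefficients of each step and of its inverse grow at most as powers of $u$. Exponential decay is therefore preserved as well.

**Complex frequencies**

After linearization, the correspondence is an identity between differential operators whose coefficients are analytic in $\hat\omega$ and $\ell_\pm$. It continues to complex $\omega$, provided $\ell_\pm\neq0$ and $\Delta$ has no zero. The second condition holds if $\nu^2\notin[1,\infty)$.

The relative sign of $\ell_\pm$ selects one of two values of $\nu^2$, whose product is $\hat k^2/\hat\omega^2$ by (9). For non-real $\omega$ they cannot both lie in $[1,\infty)$, so an admissible choice exists. For imaginary $\omega$ we take $\ell_-=\ell_+^*$ with $K>0$, and (9) gives $0<\nu<1$. This completes the derivation.

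One consequence is a hidden symmetry. The quasinormal modes of (1) form multiplets of the $SO(p-1)$ rotations about $\vec k$, although the $B$ field breaks these rotations.

As a check, one can repeat the argument before the decoupling limit, for a rank two bound state with boost $\alpha_0$ and angle $\theta$. Then $F_1$ is replaced by $F_{\tanh\alpha_0}$. For $\omega=0$ and $\vec k$ in the plane of $B$, one finds $\sinh\alpha=\sinh\alpha_0\cos\theta$, the relation obtained for D2–D0 in [9].

### 2.4 Hydrodynamic modes

Take $p\le4$. The sound and shear modes of (7) were derived from the Einstein equations by Di Dato, Gath and Pedersen [15]. In our variables their equations (1.16), (1.17) and Table 1 give, to first dissipative order,

$$
\begin{gathered}
\hat\omega^2=c_s^2K^2-\frac{2i}n\,\Sigma\,\hat\omega K^2,\qquad\qquad \hat\omega=-\frac in K^2,\\
c_s^2=\frac{(n-1)\nu^2-1}{n+1+\nu^2},\qquad
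\Sigma=\frac{4\nu^2+(n+1)(1-\nu^2)(1-c_s^2)}{n+1+\nu^2}.
\end{gathered}\tag{14}
$$

Multiply the sound relation by $n+1+\nu^2$ and use $\nu K=\hat k$ and (9). In the damping term we may replace $(1-\nu^2)(1-c_s^2)K^2$ by its leading value $w^2$. All square roots cancel, and we obtain

$$
\begin{aligned}
\text{sound:}&\quad (9-p)\,\omega^2=(5-p-\epsilon)\,k^2-\frac{i\omega k^2}{2\pi T}\big[4+(8-p)\epsilon\big]+\dots,\\
\text{shear:}&\quad \omega=-\,i\,\frac{1+\epsilon}{4\pi T}\,k^2+\dots
\end{aligned}\tag{15}
$$

As $\epsilon\to0$ these reduce to the commutative relations, and the shear pole agrees with [6]. The squared speed of sound becomes negative for $\epsilon>5-p$.

## 3 Instability and phase diagrams

We now establish the instability without a gradient expansion and without using (14). Fix a direction of $\vec k$ with $\epsilon>0$, and a number $s\geq0$.

*In the sound channel defined below, a nontrivial mode $e^{skt+i\vec k\cdot\vec x}$ that is regular on the future horizon and decays exponentially at large $u$ exists for some $k>0$ if and only if*

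$$
(9-p)\,s^2<\epsilon-(5-p).\tag{16}
$$

*When it exists, the wavenumber $k(s)$ is unique. If $\epsilon>5-p$, every $k$ with $0<k<k_c\equiv k(0)$ carries a growing mode.*

For ordinary black branes, earlier numerical results and thermodynamic arguments are in [16]. Our variables generalize those used for static modes in [17,18] and for the sound channel in [19]. The counting uses Jacobi's classical conjugate point argument.

### 3.1 The sound channel

The map (8) is homogeneous in $(\omega,\vec k)$. Fixing $s$ therefore fixes $\nu\in(0,1)$, and (9) becomes

$$
\nu^{-2}-\nu^2s^2=1+\epsilon-s^2 .\tag{17}
$$

On $F_\nu$ the mode is $e^{K\xi}$, where $\xi=\gamma\tau+i\sigma$ and $\gamma=\nu s$. Only $K$ remains to be found.

By the sound channel we mean the consistent truncation that keeps the metric and three-form along $(\tau,\sigma,u)$, the dilaton, and the sphere radius $r$. Set $\Psi=e^{-2\phi}r^{n+1}$. The three-form equation gives $dB=Q\,\mathrm{vol}_3/\Psi$ with $Q$ constant. In the Einstein metric $\Psi^2g$, the Lagrangian is $R_3-|\partial\chi|^2-V$, where

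$$
\chi=(\ln\Psi,\ \sqrt{n+1}\,\ln r),\qquad V=-\frac{n(n+1)}{\Psi^2r^2}+\frac{Q^2}{2\Psi^4}.
$$

The background has $r=u$, $\Psi=\Delta u^{n+1}$ and $Q=n\nu$.

The mode is invariant under the Killing vector $\zeta=\partial_\tau+i\gamma\partial_\sigma$. We reduce along $\zeta$, treating $i\sigma$ as a real coordinate:

$$
ds_3^2=-W^2(d\vartheta+\mathcal A)^2+ds_2^2 .
$$

The equation for $\mathcal A$ gives $d\mathcal A=J\,\mathrm{vol}_2/W^3$ with $J$ constant. A mode with $K\ne0$ cannot change $Q$ or $J$. What remains is the dilaton gravity

$$
\mathcal L=WR_2-W|\partial\chi|^2-U,\qquad U=WV-\frac{J^2}{2W^3}.
$$

Its metric and scalar equations are

$$
\nabla^2W=-U,\qquad \big[\nabla_a\nabla_bW+W\partial_a\chi\cdot\partial_b\chi\big]_{\rm traceless}=0,\qquad \nabla^a(W\nabla_a\chi^I)=\tfrac12WV_I ,\tag{18}
$$

where $V_I=\partial V/\partial\chi^I$. The background has $J=n\gamma$ and $ds_2^2=\Lambda(du_*^2-d\xi^2)$, with

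$$
W^2=u^{2n+2}\Delta\,(f+\gamma^2),\qquad \Lambda=\frac{\Psi^2f}{\Delta(f+\gamma^2)},\qquad du_*=\frac{\sqrt{\Delta(f+\gamma^2)}}{f}\,du .
$$

The function $W$ is strictly increasing. Indeed $\nu^2(1-f)\le\Delta$, so

$$
L\equiv u\,\partial_u\ln W=n+1+\frac n2(1-f)\Big(\frac1{f+\gamma^2}-\frac{\nu^2}\Delta\Big)>0 .
$$

We may therefore choose the gauge

$$
\delta W=0,\qquad \delta\chi=\varphi,\qquad \delta ds_2^2=2\Lambda\big[\mu_1(du_*^2-d\xi^2)-\mu_2\,d\xi^2\big].
$$

In a general gauge, $\varphi$ is the invariant combination $\delta\chi-q\,\delta\ln W$, where $q=u\,\partial_u\chi/L$.

Let a prime denote $d/du_*$. The off-diagonal, trace and scalar equations in (18) become

$$
\begin{gathered}
\mu_1=q\cdot\varphi,\qquad W'\mu_2'=-\Lambda\,(2U\mu_1+WV_I\varphi^I),\\
W^{-1}(W\varphi_I')'-K^2\varphi_I+\mu_2'\chi_I'=\Lambda\big(\tfrac12V_{IJ}\varphi^J+\mu_1V_I\big).
\end{gathered}\tag{19}
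$$

These imply the remaining equations. The $\xi$ component of the Bianchi identity gives the other traceless equation, since $K\ne0$. The radial component then gives the $W$ equation, since $W'\neq0$.

Eliminating $\mu_1$ and $\mu_2$ leaves a self-adjoint eigenvalue problem for $K^2$:

$$
\begin{gathered}
-\frac1{u^{n+1}}\partial_u\big(u^{n+1}f\,\partial_u\varphi\big)+\Psi^2\mathcal M\varphi=-K^2\Delta\Big(1+\frac{\gamma^2}f\Big)\varphi,\\
\mathcal M_{IJ}=\tfrac12V_{IJ}+V_Iq_J+q_IV_J+\frac{2U}Wq_Iq_J .
\end{gathered}\tag{20}
$$

Since $q=O(f+\gamma^2)$, the matrix $\Psi^2\mathcal M$ is regular at the horizon. It is $O(u^{-2})$ at infinity. The negative spectrum is therefore discrete. An eigenfunction behaves as $f^{K\gamma/n}$ times a smooth function at the horizon, and decays as $e^{-wu}$ times a power at infinity.

A regular decaying perturbation gives such an eigenfunction. We must also check that an eigenfunction gives a regular decaying perturbation.

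For $\gamma>0$, the ingoing time is $\xi+u_*$, and $e^{K\xi}\varphi$ and $e^{K\xi}\mu_1$ are smooth on the future horizon. The background equations $W''=-\Lambda U$ and $(W\chi_I')'=\frac12\Lambda WV_I$ imply that $2Uq_I+WV_I$ vanishes there. Integrating (19) from the horizon then shows that $e^{K\xi}\mu_2$ is $f$ times a smooth function. The term $\Lambda\mu_2\,d\xi^2$ thus carries a factor $f^2$ and is regular.

For $\gamma=0$, the functions $\mu_1$ and $\mu_2$ are smooth and $\mu_1$ vanishes at the horizon. There is then no conical singularity.

At infinity $\mu_2$ tends to a constant. We remove it by a shift of $\xi$ proportional to $e^{K\xi}$ and supported at large $u$. Finally, $\delta\mathcal A$ and $\delta B$ are obtained by contracting their field strengths with $\partial_\xi/K$ and $\partial_\sigma/iK$ respectively. They are regular and decaying too.

### 3.2 Counting the modes

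We first construct the regular solutions of (20) with $K=0$ by varying the background.

Consider (10) with horizon radius $u_0$, parameter $\tilde\nu$ and $\Psi=c\,\Delta u^{n+1}$, reduced along $\zeta_1\partial_\tau+i\zeta_2\partial_\sigma$. It has

$$
Q=nc\,\tilde\nu u_0^n,\qquad J=nc\,u_0^n\zeta_1\zeta_2,\qquad W|_{\rm horizon}=c\,u_0^{n+1}\zeta_2 .
$$

We hold these three quantities fixed by taking

$$
\tilde\nu=\frac{\nu}{c\,u_0^n},\qquad \zeta_1=u_0,\qquad \zeta_2=\frac{\gamma}{c\,u_0^{n+1}} .
$$

Then $\Psi=u^{n+1}Z$ and $W^2=u^{2n+2}YZ$, where

$$
Y=c\,u_0^2f+\frac{\gamma^2}{c\,u_0^{2n+2}},\qquad Z=c-\frac{\nu^2f}{c\,u_0^{2n}},\qquad f=1-\frac{u_0^n}{u^n}.
$$

Varying $c$ and $u_0$ about $c=u_0=1$ gives two functions, both smooth at the horizon:

$$
\varphi=(\delta\ln Z,\,0)-\tfrac12\,q\;\delta\ln(YZ).\tag{21}
$$

They obey the trace and scalar equations in (19). The first equation in (19) is not automatic when $K=0$, so we verify it.

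For a $\xi$-independent variation, the traceless equation reads $W'(2\mu_1+\mu_2)'=2W\chi'\cdot\varphi'$. Together with the trace equation, it shows that $W'\mu_1-W\chi'\cdot\varphi$ is constant. We evaluate this constant at the horizon, using $\mu_1=-\delta\ln|\nabla W|$.

- If $\gamma>0$, then $W'$ and $\chi'$ vanish there. Also $\mu_1$ is bounded, because the horizon value of $W$ is fixed.
- If $\gamma=0$, then $W$ vanishes there. So does $\mu_1$, because $\zeta_1=u_0$ fixes the surface gravity.

The constant is zero in both cases, and (21) solves (20) with $K=0$.

Let $\Phi$ be the matrix whose columns are these two solutions. The derivatives needed are

$$
\begin{aligned}
\partial_cY&=f-\gamma^2,&\partial_{u_0}Y&=(n+2)f-n-2(n+1)\gamma^2,\\
\partial_cZ&=1+\nu^2f,&\partial_{u_0}Z&=n\nu^2(1+f).
\end{aligned}
$$

They give $\det\Phi=\sqrt{n+1}\,D/(2LYZ)$, where $D=\partial_cY\,\partial_{u_0}Z-\partial_{u_0}Y\,\partial_cZ$ equals

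$$
D(f)=n+\gamma^2(2n+2-n\nu^2)+\big[2n\nu^2+(n+2)(\nu^2\gamma^2-1)\big]f-2\nu^2f^2 .
$$

This is a concave quadratic with $D(0)>0$. Using (17), its value at infinity is

$$
D(1)=2\big[(n-1)\nu^2-1+\gamma^2(n+1+\nu^2)\big]=2\nu^2\big[(n+2)s^2+n-2-\epsilon\big].\tag{22}
$$

Hence $\det\Phi$ has exactly one zero $u_1\in(1,\infty)$, which is simple, when (16) holds. It has no zero otherwise.

Now consider the quadratic form of (20),

$$
\mathcal E[\varphi]=\int_1^\infty du\,u^{n+1}\big(f|\partial_u\varphi|^2+\Psi^2\varphi\cdot\mathcal M\varphi\big).
$$

The Wronskian $u^{n+1}f(\Phi^T\partial_u\Phi-\partial_u\Phi^T\Phi)$ is constant, and it vanishes at the horizon. For $\varphi=\Phi\eta$ with $\eta$ smooth and compactly supported, integration by parts therefore gives

$$
\mathcal E[\Phi\eta]=\int du\,u^{n+1}f\,|\Phi\,\partial_u\eta|^2\ \geq0 .\tag{23}
$$

If (16) fails, every test function has this form, and there is no mode.

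If (16) holds, choose $e\ne0$ with $\Phi(u_1)e=0$. Set $\varphi_1=\Phi e$ for $u<u_1$ and $\varphi_1=0$ beyond. Then $\mathcal E[\varphi_1]=0$. The derivative of $\varphi_1$ jumps at $u_1$, so $\varphi_1$ is not a stationary point, and a small deformation makes $\mathcal E$ negative. A logarithmic cutoff at the horizon changes $\mathcal E$ arbitrarily little. Hence there is an eigenvalue with $K^2>0$.

This eigenvalue is unique. Since the zero of $\det\Phi$ is simple, $\Phi^{-1}\varphi$ is smooth whenever $\varphi(u_1)$ lies in the range of $\Phi(u_1)$. So (23) holds on a subspace of codimension one. This proves (16) and the uniqueness of $k(s)$.

Finally, $K^2$ is the supremum of

$$
-\mathcal E[\varphi]\Big/\int du\,u^{n+1}\Delta\,(1+\gamma^2/f)\,|\varphi|^2
$$

over test functions. The matrix $\Psi^2\mathcal M$ is continuous in $s$, uniformly in $u$, so $K$ is continuous for $s>0$. It is also continuous at $s=0$: a fixed test function bounds the limit from below, and dropping $\gamma^2/f$ bounds it from above.

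Moreover $K=0$ when (16) is saturated. Therefore $k(s)=4\pi T\nu K/n$ takes every value in $(0,k_c)$ at some $s>0$, as claimed.

### 3.3 The critical wavelength

The ratio $k_c/T$ depends only on $p$ and $\epsilon$, and is nonzero for $\epsilon>5-p$. We have worked throughout in the decoupled background, so the divergent wavelength conjectured in [7] does not occur.

For $p\le4$ we can compute $k_c$ near threshold. At $s=0$ we have $\nu^2=1/(1+\epsilon)$. Consider the solution (21) generated by $\partial_{u_0}-2\partial_c$. At infinity it tends to

$$
\varphi(\infty)=\frac{n-2-\epsilon}{\epsilon}\Big(1,\,-\frac1{\sqrt{n+1}}\Big).
$$

At $\epsilon=n-2$ it becomes the normalizable zero mode

$$
\varphi_0=\frac{(n-1,\ \sqrt{n+1})}{2u^n-1},\qquad
I=\int_1^\infty du\,u^{n+1}\Delta|\varphi_0|^2=\frac{n^2-n+2}{2(n-1)} .
$$

For non-dilatonic black strings, compare [18]. In first order perturbation theory about $\varphi_0$, the shift of the eigenvalue is a Wronskian at infinity:

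$$
K^2I\simeq-n\,\varphi(\infty)\cdot\lim_{u\to\infty}u^n\varphi_0\simeq\frac n2(\epsilon-n+2).
$$

With $\nu^2\simeq1/(n-1)$ this gives

$$
k_c^2\simeq\frac{(4\pi T)^2}{n\,(n^2-n+2)}\,\big[\epsilon-(5-p)\big].\tag{24}
$$

### 3.4 Phase diagrams

The largest value of $\epsilon$ occurs for $\vec k$ in the plane with the largest $b_i$. We now denote this eigenvalue by $b$, and the corresponding length $a_i$ by $a$. For any rank, the homogeneous black brane is unstable when

$$
(au_T)^{7-p}>5-p .\tag{25}
$$

For rank two, the boundary (25) is the decoupling limit of the thermodynamic one found in [7,8]. For $p\le4$ it corresponds to

$$
T>T_c=\frac{7-p}{4\pi R}\Big(\frac{5-p}{b^2}\Big)^{\frac{5-p}{2(7-p)}} .\tag{26}
$$

The quantity $au$ is the effective noncommutativity parameter of [1]. Thus (1) is unstable whenever its horizon lies in the strongly noncommutative region $au\gg1$.

At fixed $\epsilon$, the proper wavelength of a mode near the horizon is a fixed multiple of the curvature radius. The modes can therefore be trusted when the horizon curvature is small. They persist under S-duality and under the lift to eleven dimensions.

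Below we write $R^n=c_p\lambda$, with $\lambda=\bar g_{YM}^2N\prod_ib_i$ and $c_p$ as in [1].

**D2 branes**

The instability starts at $u_T^5=18\pi^2\lambda/b^2$. It covers the rest of the supergravity range $u_T\ll\lambda$, a window that is wide when $\lambda^2b\gg1$. The vanishing of $T_c$ reported in [7] results from holding $g_sN$ fixed, which sends $\lambda$ to infinity. At fixed $\lambda$, equation (17) of [7] agrees with (26).

**D3 branes**

For momenta in the noncommutative plane, the critical temperature, speed of sound and critical wavenumber are

$$
T_c^4=\frac1{\pi^4\lambda b^2},\qquad v_s^2=\frac13\Big(1-\frac{T^4}{T_c^4}\Big),\qquad k_c^2\simeq\frac{16\pi^2}7\,T_c\,(T-T_c).
$$

**D4 branes**

For both rank two and rank four, the instability starts at $u_T^3=\lambda/4\pi b^2$. It continues through all the supergravity regions at higher energy.

**D5 branes**

Condition (25) holds for any $b\ne0$ and any $u_T>0$. The ratio of growth rate to wavenumber ranges over $0<s<\sqrt\epsilon/2$.

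**D6 branes**

Growing normalizable modes exist for every rank and every $u_T>0$, with $0<s<\sqrt{(1+\epsilon)/3}$. This answers the question raised in [1]. The negative specific heat is accompanied by a dynamical instability, and noncommutativity does not remove it.

## 4 Fivebranes

### 4.1 M5 branes

Consider the M5 background of [1] with six noncompact directions and deformation function $1+a^6u^6$, where $a^6=b^3/\pi N$. It is the lift of the rank two D4 solution, with the D4 radial coordinate proportional to $u^2$.

It has an $SO(3)$ symmetry acting on $x_1,x_2,x_5$. Any momentum can thus be rotated to have $k_5=0$, after which the fluctuation reduces to one of the D4 branes. The results of sections 2 and 3 then apply with $p=4$ and

$$
\epsilon=(au_T)^6\,\frac{k_1^2+k_2^2+k_5^2}{k^2},\qquad T=\frac{3u_T}{4\pi\sqrt{\pi N}} .
$$

There are growing modes of finite wavelength for

$$
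T>T_c=\frac{3}{4\pi(\pi N)^{1/3}\sqrt b}.
$$

A thermodynamic threshold for this system was found in [8], where the question of the wavelength was left open.

### 4.2 NS5 branes

The Type IIB NS5 backgrounds with spatial RR fields are S-dual to the D5 backgrounds. The Type IIA ones follow by T-duality along a commutative direction, and we can choose the growing mode to be independent of that direction. Both are therefore unstable at every nonzero energy density described by supergravity.

## 5 Discussion

At zero temperature we reduced the bosonic fluctuations of the noncommutative Dp brane backgrounds to equation (5). At nonzero temperature we reduced them to those of ordinary black branes, through (8). Although the free energy of the homogeneous state does not depend on $b$, its sound speed, diffusion constant and stability do. Calculations performed on (1) in the range (25) describe an unstable state.

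At weak coupling, a tachyonic collective mode above a critical temperature was found in noncommutative $\mathcal N=4$ theory in [20]. It may be the continuation of the mode found here, but we have not shown this.

Three questions remain open. Below $T_c$ we have excluded only static and purely growing modes of the sound channel, so full stability there is not proved. We have not determined the endpoint of the instability. Finally, the absence of D6 radiation at $b\vec k\neq0$ is a linear statement. Two such modes can combine into one with zero momentum, so it does not establish decoupling of the interacting theory.
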